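\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\thk}{\operatorname{th}}

\begin{document}

\title[A sharp genus bound for thin quasipositive links]{A sharp genus bound for thin quasipositive links in indefinite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed $4$-manifold with $b_+(X)>1$ and a non-zero Seiberg--Witten invariant. We prove an adjunction inequality for surfaces in $X \setminus B^4$ bounding an arbitrary link, in which the link contributes through its knot Floer homology. It holds under a positivity condition on the homology class; if $b_1(X)=0$, every non-torsion class of non-negative square qualifies. For thin quasipositive links it improves Baraglia's bound on the Euler characteristic by $2$, with no assumption on $b_+(X)$ mod $4$ or on the parity of the invariant. The new bound is sharp. If $X$ is symplectic with $b_1(X)=0$ and $S$ is a connected symplectic surface of positive genus, then the minimal genus of a surface in the class $[S]$ bounding a thin quasipositive knot $K$ is exactly $g(S)+g_4(K)$.
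\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented smooth $4$-manifold and let $X_0$ be the complement of an open ball $B \subset X$. For a knot $K \subset \partial X_0$ and a class $a \in H_2(X_0,\partial X_0;\Z) \cong H_2(X;\Z)$, write $g_4(K,X,a)$ for the least genus of a connected, properly embedded surface in the class $a$ with boundary $K$. If a closed connected surface $S$ represents $a$, then tubing $S$ to a slice surface for $K$ gives
\begin{equation}\label{equ:upper}
g_4(K,X,a) \le g(S) + g_4(K).
\end{equation}
This paper is about when the two sides are equal.

Our starting point is the following lower bound. Here $\chi_4(L)$ is the largest Euler characteristic of an oriented surface in $B^4$ with boundary $L$ and without closed components.

\begin{theorem}[Baraglia {\cite[Theorem 1.2]{bar}}]\label{thm:bar}
Suppose that $b_1(X)=0$, that $b_+(X) \equiv 3 \pmod 4$ and that $SW(X,\s)$ is odd. If a connected surface $\Sigma \subset X_0$ in the class $a$ bounds a quasipositive link $L$, then
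\[
-\chi(\Sigma) \ge a^2 + |\langle a , c_1(\s) \rangle| - \chi_4(L).
\]
\end{theorem}

When $X$ and $S$ are also symplectic and $K$ is quasipositive, it follows that the two sides of (\ref{equ:upper}) differ by $0$ or $1$ \cite[Theorem 1.6]{bar}. Iida, Konno and Taniguchi \cite{ikt} proved an analogue of Theorem \ref{thm:bar} for Legendrian links, with the same additive constant, whenever $b_1(X)=0$ and the non-equivariant Bauer--Furuta invariant is non-zero. See also \cite{imt}, and \cite{nq} for discs in certain manifolds with $b_1>0$. These results all rest on Bauer--Furuta invariants and do not apply, for instance, to the elliptic surface $E(3)$. The inequality
\[
2g(\Sigma)-2 \ge a^2 + \langle a , c_1(\s) \rangle - 2\nu^+(\overline{K})
\]
of Manolescu, Marengon and Piccirillo \cite[Theorem 1.1]{mmp} needs no congruence on $b_+$, but the contribution of the knot to it is never positive.

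We prove an inequality in which the link can contribute positively, the additive constant is optimal, and no congruence is assumed. Let $\HFK_d(L,s)$ be the knot Floer homology of an oriented link \cite{osk} over $\Z_2$, in Maslov grading $d$ and Alexander grading $s$. Put
\[
\delta(L) = \min \{ s-d : \HFK_d(L,s) \neq 0 \},
\]
and let $\thk(L)$ be the difference between the largest and smallest values of $s-d$. The link is {\em thin} if $\thk(L)=0$. Quasi-alternating links, which include the non-split alternating ones, are thin with $\delta(L) = -\sigma(L)/2$ \cite{mo}.

Let $r(a)$ be the rank of the skew form $(u,v) \mapsto \langle a , u \cup v \rangle$ on $H^1(X;\Q)$. We call $a$ {\em admissible} for $\s$ if it is not torsion and
\[
a^2 + |\langle a , c_1(\s) \rangle| \ge r(a), \quad \text{with strict inequality if } a^2<0.
\]
If $b_1(X)=0$, a non-torsion class is admissible exactly when $a^2 \ge 0$ or $a^2 + |\langle a , c_1(\s) \rangle| > 0$.

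\begin{theorem}\label{thm:main}
Suppose that $b_+(X)>1$ and $SW(X,\s) \neq 0$. Let $L \subset \partial X_0$ be any oriented link and let $\Sigma \subset X_0$ be a connected surface bounding $L$ whose class $a$ is admissible for $\s$. Then
\[
-\chi(\Sigma) \ge a^2 + |\langle a , c_1(\s) \rangle| + 2\delta(L) + 1.
\]
For a knot $K$ this reads $2g(\Sigma)-2 \ge a^2 + |\langle a , c_1(\s) \rangle| + 2\delta(K)$.
\end{theorem}

The case $a^2<0$ uses the recent proof of the simple type conjecture by He, Li and Wang \cite{hlw}. The case $a^2 \ge 0$ and Theorem \ref{thm:sympl} below do not.

For quasipositive links the bound can be compared directly with Theorem \ref{thm:bar}.

\begin{corollary}\label{cor:qp}
In Theorem \ref{thm:main}, suppose that $L$ is quasipositive. Then
\begin{equation}\label{equ:qp}
-\chi(\Sigma) \ge a^2 + |\langle a , c_1(\s) \rangle| - \chi_4(L) + 2 - 2\thk(L).
\end{equation}
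\end{corollary}

So in admissible classes, the inequality of Theorem \ref{thm:bar} improves by $2$ for thin links. It holds unchanged when $\thk(L) = 1$, which covers all remaining quasipositive knots of Turaev genus one \cite{low}. In both cases $X$ can be any manifold with $b_+(X)>1$ and $SW(X,\s) \neq 0$.

Every knot satisfies $\delta(K) \le \tau(K) \le g_4(K)$, and $\delta$ is additive. Hence the knots with $\delta(K) = g_4(K)$ are closed under connected sum. They include the thin quasipositive knots and, by the computation in \cite{hed}, the positive untwisted Whitehead double of $T_{2,3}$.

\begin{corollary}\label{cor:exact}
Let $X$ and $\s$ be as in Theorem \ref{thm:main}. Suppose that an admissible class $a$ is represented by a closed connected surface $S$ with $2g(S)-2 = a^2 + |\langle a , c_1(\s) \rangle|$. If $\delta(K) = g_4(K)$, then
\[
g_4(K,X,a) = g(S) + g_4(K).
\]
\end{corollary}

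\begin{example}
Let $X = E(n)$ with $n \ge 2$ of either parity. Let $a \neq 0$ be orthogonal to the canonical class, with $a^2 \ge 0$. Hamilton \cite[Theorem 1.1]{ham} represents $a$ by a surface of genus $a^2/2+1$. Therefore
\[
g_4( T_{2,2m+1} , E(n) , a ) = \tfrac{1}{2}a^2 + 1 + m \quad \text{for all } m \ge 0.
\]
For the $K3$ surface this covers all non-zero classes of non-negative square.
\end{example}

For classes of symplectic surfaces we obtain the following.

\begin{theorem}\label{thm:sympl}
Let $X$ be a closed symplectic $4$-manifold with $b_+(X)>1$. Let $S \subset X$ be a closed connected symplectic surface for which $H_1(S;\Q) \to H_1(X;\Q)$ is not injective. Then every knot $K$ satisfies
\[
g(S) + \delta(K) \le g_4(K,X,[S]) \le g(S) + g_4(K).
\]
In particular, $g_4(K,X,[S]) = g(S)+g_4(K)$ if $K$ is thin and quasipositive.
\end{theorem}

If $b_1(X)=0$, the condition on $S$ says only that it is not a sphere.

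\begin{remark}
Some condition on $a$ is needed in Theorem \ref{thm:main}. Let $E$ be the exceptional class of $K3 \# \overline{\mathbb{CP}^2}$. The right-handed trefoil bounds surfaces of genus $1,1,0$ in the classes $0,E,2E$ (for the last, see \cite[\S 2]{mmp}). The inequality would require genus at least $2,2,1$.
\end{remark}

\begin{remark}
Our results do not contain Theorem \ref{thm:bar}. They say nothing about non-admissible classes, such as $a=0$. We have also been unable to decide whether the term $2\thk(L)$ can be removed from (\ref{equ:qp}). That would extend the exact formulas above to all quasipositive knots. The simplest torus knot left open is $T_{3,4}$, for which $\delta = 2$ and $g_4 = 3$.
\end{remark}

\subsection{Conventions}

Surfaces are smooth, oriented and properly embedded, and they induce the given orientation on their boundary links. The mirror of $L$ is $\overline{L}$. Gradings on $\HFK$ are those of \cite{osk}. Thus $\delta(T_{2,3}) = 1$, and $d \in \Z + (\ell-1)/2$ for a link with $\ell$ components. We write $\s+a$ for the twist of $\s$ by the Poincar\'e dual of $a$, so that $c_1(\s+a) = c_1(\s) + 2PD(a)$.

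\subsection{Structure of the paper}

Section \ref{sec:nbd} studies a regular neighbourhood of $\overline{B} \cup \Sigma$. If $\Sigma$ violates our inequality, the Floer homology of its boundary vanishes in one particular degree (Lemma \ref{lem:vanish}). In Section \ref{sec:adj} we turn this vanishing into a relation between the Seiberg--Witten invariants of $\s$ and $\s+a$ (Proposition \ref{prop:rel}) and deduce the theorems.

\section{The neighbourhood of a spanning surface}\label{sec:nbd}

Let $\Sigma \subset X_0$ be a connected surface of genus $g$ in the class $a$, bounding a link $L$ with $\ell$ components. Throughout this section we assume that $a^2 = -n < 0$, and we put
\[
b = 1-\chi(\Sigma) = 2g+\ell-1.
\]
Let $W \subset X$ be the union of $\overline{B}$ with a closed tubular neighbourhood of $\Sigma$, and let $Y = \partial W$.

We use two constructions from \cite{osk}. The {\em knotification} $\kappa(L) \subset \#^{\ell-1} S^1 \times S^2$ is formed by attaching $\ell-1$ one-handles to $B^4$ with feet on $L$, and joining the components of $L$ by one band over each handle. By definition, $\HFK(L) = \HFK(\kappa(L))$. The {\em Borromean knot} $\mathcal{B} \subset \#^2 S^1 \times S^2$ is $\partial T \times \{0\} \subset \partial(T \times D^2)$, where $T$ is a torus with one boundary component.

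The next lemma is the usual description of a neighbourhood of a singular curve. See \cite[Theorem 3.1]{bhl} and \cite{bcg} for knots, and \cite{blz} for links.

\begin{lemma}\label{lem:handles}
The manifold $W$ is obtained from $\natural^b S^1 \times B^3$ by attaching a $2$-handle with framing $-n$ along the null-homologous knot
\[
J = \kappa(\overline{L}) \,\#\, (\#^g \mathcal{B}) \subset \#^b S^1 \times S^2 .
\]
In particular, $H_2(W;\Z) = \Z a$, $Y$ is connected, and $H_1(Y;\Z) \to H_1(W;\Z) = \Z^b$ is surjective with finite kernel.
\end{lemma}
\begin{proof}
Build $\Sigma$ from a collar of its boundary in three stages. First attach $\ell-1$ bands joining the components. Next attach $g$ interlocked pairs of bands with feet in a short arc. Finally attach a disc. Thickening these handles by the normal disc of $\Sigma$ gives a handle decomposition of $W$ with $0$-handle $\overline{B}$.

As a link in $\partial \overline{B}$, the boundary of $\Sigma$ is $\overline{L}$. The first stage changes it to $\kappa(\overline{L})$, and each pair of bands adds a summand $\mathcal{B}$. So the $2$-handle is attached along $J$. The bands and a Seifert surface pushed into $B$ form an oriented surface bounded by $J$ in $\natural^b S^1 \times B^3$, so $J$ is null-homologous. Capping this surface with the core of the $2$-handle gives the class $a$. Hence the framing is $a^2$, and the statements on homology follow.
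\end{proof}

Since $a^2 \neq 0$, every spin$^c$-structure on $W$ restricts to a torsion one on $Y$. For $k \in \Z$, let $\fu_k$ be the spin$^c$-structure on $W$ with
\[
a^2 + \langle a , c_1(\fu_k) \rangle = 2k.
\]
Removing a ball makes $W$ a cobordism from $S^3$ to $Y$ with $\chi = 1-b$ and $\sigma = -1$. For this cobordism and $\fu_k$, the number $(c_1^2 - 2\chi - 3\sigma)/4$ equals
\begin{equation}\label{equ:Delta}
\Delta = \frac{n-(n+2k)^2}{4n} + \frac{b}{2}.
\end{equation}

\begin{lemma}\label{lem:vanish}
Fix $L$, $g$ and $k$ such that $b < 2k + 2\delta(L) + 2$. If $n$ is sufficiently large, then $HF^+_{\Delta-1}(Y , \fu_k|_Y ; \Z_2) = 0$.
\end{lemma}
\begin{proof}
Mirroring negates both gradings of $\HFK$, and reversing the orientation of the whole link leaves them unchanged \cite[\S 3]{osk}. So $\HFK_d(\overline{L},s)$ is supported where $d-s \ge \delta(L)$. The group $\HFK_d(\mathcal{B},s)$ is supported where $d=s$ \cite[Proposition 9.2]{osk}. By the K\"unneth formula \cite[Theorem 7.1]{osk},
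\begin{equation}\label{equ:support}
\HFK_d(J,s) = 0 \quad \text{unless} \quad d \ge s + \delta(L).
\end{equation}

Let $C$ be the complex $CFK^\infty$ of $J$ in the torsion spin$^c$-structure, with its two filtrations $i,j$. It depends only on $L$ and $g$. For large $n$, the formula for negative surgeries \cite[Theorem 4.1, Corollary 4.2 and Remark 4.3]{osk} gives
\[
HF^+_{q + \Delta - b/2}(Y , \fu_k|_Y ; \Z_2) \cong H_q\big( C\{ i \ge 0 \text{ and } j \ge k \} \big).
\]
(Spin$^c$-structures are labelled here as in \cite[\S 3]{ost}. The shift $\Delta - b/2$ is the degree of the $2$-handle cobordism.)

Filter the complex on the right by $i+j$. The filtration is finite in each degree. The associated graded homology is the sum, over $i \ge 0$ and $j \ge k$, of the groups $\HFK(J,j-i)$ with degrees raised by $2i$. By (\ref{equ:support}), such a summand lies in degrees at least
\[
(j-i) + \delta(L) + 2i \ge k + \delta(L).
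\]
So $H_q$ vanishes for $q < k+\delta(L)$. By hypothesis this includes $q = b/2-1$.
\end{proof}

\section{Adjunction inequalities}\label{sec:adj}

For a manifold $M$, put $\A(M) = \Lambda^* H_1(M;\Q) \otimes \Q[U]$. When $b_+(X)>1$, the Seiberg--Witten invariant is a linear map $SW_{X,\s} : \A(X) \to \Q$. The number $SW(X,\s)$ is its value on the power of $U$ matching the expected dimension. The map $SW_{X,\s}$ is non-zero for only finitely many $\s$. Up to sign, it is unchanged by conjugating $\s$, and by blowing up with $c_1$ taking the value $\pm 1$ on the exceptional sphere \cite{fs,oss}.

We use the monopole Floer homology of Kronheimer and Mrowka \cite{km}, over $\Q$ unless otherwise stated. All $3$-manifolds are connected and carry torsion spin$^c$-structures. We write $HM^-$, $HM^\infty$, $HM^+$ for the ``from'', ``bar'' and ``to'' groups, and shift their gradings to follow the Heegaard Floer conventions, as specified below. Signs written $\pm$ depend only on degrees and homology orientations. The following facts are standard.

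\begin{itemize}
\item[(F1)] There is an exact sequence of $\A(Y)$-modules \cite[\S\S 3.1--3.2]{km}
\[
\cdots \to HM^-_q \xrightarrow{\ \iota\ } HM^\infty_q \to HM^+_q \to HM^-_{q-1} \to \cdots .
\]
Classes in $H_1(Y)$ act with degree $-1$ and $U$ acts with degree $-2$. The module $HM^-(S^3) = \Q[U]$ has its generator $1$ in degree $-2$.

\item[(F2)] A spin$^c$ cobordism $(V,\fu)$ from $Y_0$ to $Y_1$ induces maps $F_{V,\fu}$ of degree $(c_1^2-2\chi-3\sigma)/4$, compatible with $\iota$. If $\gamma_0 \in H_1(Y_0;\Q)$ and $\gamma_1 \in H_1(Y_1;\Q)$ are homologous in $V$, then $F_{V,\fu}(\gamma_0 y) = \pm \gamma_1 F_{V,\fu}(y)$. The composite of two cobordism maps is the sum of the maps of all spin$^c$-structures with the given restrictions \cite[\S\S 3.4, 26, 28.3]{km}. This sum has one term if $H^1(\,\cdot\,;\Z)$ of the first cobordism surjects onto that of the middle $3$-manifold.

\item[(F3)] If the triple cup product of $Y$ vanishes, then $HM^\infty(Y,\ft)$ is a free $\A(Y)[U^{-1}]$-module on one homogeneous generator \cite[\S 35.1]{km}. A spin$^c$ cobordism between rational homology spheres with $b_1 = b_+ = 0$ induces an isomorphism on $HM^\infty$ \cite[\S 39.1]{km}.

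\item[(F4)] There are isomorphisms $HM^+_q(Y,\ft;\Z_2) \cong HF^+_q(Y,\ft;\Z_2)$. See \cite{cgh,tau2,klt} for the groups and \cite{cg,hur,ram} for the absolute gradings.
\end{itemize}

If $M$ is a compact $4$-manifold with connected boundary, we remove a ball and write $x(M,\fu) = F_{M,\fu}(1) \in HM^-(\partial M , \fu|_{\partial M})$. The last fact is the gluing formula \cite[\S\S 3.5--3.6, 27.3--27.4]{km}.

\begin{itemize}
\item[(F5)] Let $X = W \cup_Y Z$, where $b_+(Z) \ge 2$ and $H^1(W;\Z) \to H^1(Y;\Z)$ is onto. Fix a spin$^c$-structure on $Z$ with torsion restriction $\ft$ to $Y$. There is a bilinear map $\Phi : \A(Z) \times HM^-(Y,\ft) \to \Q$ such that
\[
\Phi(z,wy) = \pm \Phi(zw,y), \qquad \Phi\big(z , x(W,\s|_W)\big) = \pm SW_{X,\s}(z).
\]
Here $z$, $y$ and $w \in \A(Y)$ are homogeneous, and $\s$ is any extension to $X$ of the given spin$^c$-structure.
\end{itemize}

Now let $W$ and $Y$ be as in Section \ref{sec:nbd}, and identify $H_1(Y;\Q)$ with $H_1(W;\Q)$. Capping $\Sigma$ with a Seifert surface pushed into $B$ gives a closed connected surface $R \subset \operatorname{int} W$ in the class $a$. Choose a symplectic basis $\{A_i,B_i\}$ of $H_1(R;\Z)$ and put $\theta = \sum_i A_i \wedge B_i$. We use the same letter for its images in $\A(Y)$ and $\A(X)$. Its image in $\Lambda^2 H_1(X;\Q)$ is the skew form defining $r(a)$, so
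\begin{equation}\label{equ:theta}
\theta^j = 0 \ \text{ in } \A(X) \quad \text{whenever } 2j > r(a).
\end{equation}

The following is a weak Floer-theoretic form of the relation found by Ozsv\'ath and Szab\'o in their proof of the symplectic Thom conjecture \cite{oss}. Since $U$ is inverted, it needs no hypothesis on the genus.

\begin{lemma}\label{lem:infty}
For each $k \in \Z$ there are rational numbers $c_j$ such that
\[
\iota\, x(W,\fu_k) = \sum_{j \ge 0} c_j\, \theta^j U^{k-j}\, \iota\, x(W,\fu_k+a) \quad \text{in } HM^\infty(Y,\fu_k|_Y).
\]
\end{lemma}
\begin{proof}
Let $N$ be a tubular neighbourhood of $R$. It is a disc bundle of Euler number $-n$. Hence $H^1(N;\Z) \to H^1(\partial N;\Z)$ is an isomorphism, and so the triple cup product of $\partial N$ vanishes. Put $y = \iota\, x(N,\fu_k)$ and $y' = \iota\, x(N,\fu_k+a)$. The two spin$^c$-structures agree away from $R$, so $y$ and $y'$ lie in the same group $H = HM^\infty(\partial N , \fu_k|_{\partial N})$. By (F3), $H$ is free of rank one over $\Lambda^* H_1(R;\Q)[U,U^{-1}]$.

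We claim that $y'$ generates $H$. Attach $2$-handles to $\partial N$ along curves giving a basis of $H_1(N;\Z)$. Call the resulting cobordism $V$ and extend the spin$^c$-structure over it. Then $H_1(N \cup V) = 0$ and $H_2(N \cup V) = H_2(N)$. So $N \cup V$ is negative definite and its boundary is a rational homology sphere. By (F2) and (F3), $F_V(y') \neq 0$. But $b_1(V) = 0$, so $F_V$ annihilates $H_1(R;\Q) \cdot H$. Thus the coefficient of $y'$ with respect to a homogeneous generator is a non-zero multiple of a power of $U$ plus a nilpotent element. It is therefore a unit, which proves the claim.

Since $c_1(\fu_k+a)^2 - c_1(\fu_k)^2 = 8k$, the degree of $y'$ exceeds that of $y$ by $2k$. Hence
\[
y = \sum_j \lambda_j U^{k-j} y'
\]
for unique elements $\lambda_j \in \Lambda^{2j} H_1(R;\Q)$.

Every symplectic automorphism of $H_1(R;\Z)$ is induced by a diffeomorphism of $R$ which is the identity on a disc. This lifts to a diffeomorphism of $N$ which is the identity over that disc. The lift fixes each spin$^c$-structure on $N$. By naturality it multiplies $y$ and $y'$ by the same sign, namely its effect on the homology orientation. So each $\lambda_j$ is invariant under the integral symplectic group, and is therefore a rational multiple of $\theta^j$.

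Finally, let $V' = W \setminus \operatorname{int} N$. As $a^2 \neq 0$, the map $H_2(W;\Q) \to H_2(W,V';\Q) \cong \Q$ is onto, so $H_1(V';\Q) \to H_1(W;\Q)$ is injective. Thus classes in $H_1(\partial N;\Q)$ and $H_1(Y;\Q)$ with the same image in $W$ are homologous in $V'$. Applying $F_{V'}$ to the formula for $y$ and using (F2) proves the lemma.
\end{proof}

We next remove the negative powers of $U$. For the unknot, relations of the following kind are due to Fintushel and Stern \cite{fs} in genus zero, and to Ozsv\'ath and Szab\'o \cite{oss} in positive genus.

\begin{proposition}\label{prop:rel}
Suppose that $b_+(X)>1$ and $SW_{X,\s}(z) \neq 0$ for some homogeneous $z \in \A(X)$. Let $\Sigma \subset X_0$ be a connected surface in the class $a$ bounding a link $L$, and put $2k = a^2 + \langle a , c_1(\s) \rangle$. Assume that
\[
2k \ge r(a) \qquad \text{and} \qquad -\chi(\Sigma) < 2k + 2\delta(L) + 1.
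\]
Then $SW_{X,\s+a}( \theta^j U^{k-j} z ) \neq 0$ for some $j$ with $0 \le 2j \le r(a)$.
\end{proposition}
\begin{proof}
Blow up $X$ at a point away from $\overline{B} \cup \Sigma$ and tube $\Sigma$ to the exceptional sphere $E$. Extend $\s$ so that $\langle E , c_1(\s) \rangle = 1$. This replaces $a$ by $a+E$ and lowers $a^2$ by one. It leaves $L$, $\chi(\Sigma)$, $k$, $\theta$ and $r(a)$ unchanged. Moreover $c_1(\s+a+E)$ takes the value $-1$ on $E$, so the Seiberg--Witten invariants in the statement change at most by a sign. Repeating this, we may assume that $a^2 = -n$ with $n$ as large as we wish.

Let $W$ and $Y$ be as in Section \ref{sec:nbd}. Then $\s|_W = \fu_k$. Put
\[
\ft = \s|_Y, \qquad x = x(W,\fu_k), \qquad x' = x(W,\fu_k+a).
\]
By (F1), (F2) and (\ref{equ:Delta}), $x$ has degree $\Delta-2$.

The assumption on $\chi(\Sigma)$ says that $b < 2k+2\delta(L)+2$. So Lemma \ref{lem:vanish} and (F4) give $HM^+_{\Delta-1}(Y,\ft;\Z_2) = 0$. The integral group in this degree is finitely generated, so by universal coefficients the rational group vanishes too. By (F1),
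\begin{equation}\label{equ:iota}
\iota \text{ is surjective in degree } \Delta-1 \text{ and injective in degree } \Delta-2.
\end{equation}

Take the numbers $c_j$ of Lemma \ref{lem:infty} and set
\[
\xi = \sum_{0 \le 2j \le r(a)} c_j\, \theta^j U^{k-j}.
\]
This belongs to $\A(Y)$ because $2k \ge r(a)$. Let $\gamma_1, \dots , \gamma_p$ be a basis for the kernel of $H_1(Y;\Q) \to H_1(X;\Q)$. The kernel of the induced map of exterior algebras is the ideal generated by the $\gamma_i$. By (\ref{equ:theta}) it contains $\theta^j$ for $2j > r(a)$. Hence Lemma \ref{lem:infty} gives
\[
\iota( x - \xi x' ) = \sum_i \gamma_i\, \overline{m}_i \quad \text{for some } \overline{m}_i \in HM^\infty_{\Delta-1}(Y,\ft).
\]
By (\ref{equ:iota}), each $\overline{m}_i$ lifts to $HM^-$, and the equation lifts with them:
\begin{equation}\label{equ:rel}
x = \xi x' + \sum_i \gamma_i\, m_i \quad \text{for some } m_i \in HM^-_{\Delta-1}(Y,\ft).
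\end{equation}

Let $Z = X \setminus \operatorname{int} W$. With rational coefficients, $H_2(X,Z) \cong H^2(W) = \Q$ and $H_1(X,Z) \cong H^3(W) = 0$. The map $H_2(X) \to H_2(X,Z)$ is intersection with $a$, so it is onto. It follows that $H_1(Z) \cong H_1(X)$ and that $H_2(Z)$ maps onto $a^\perp$. As $a^2<0$, we get $b_+(Z) = b_+(X) \ge 2$. By Lemma \ref{lem:handles}, $H^1(W;\Z) \to H^1(Y;\Z)$ is onto. Thus (F5) applies, with $\A(Z) = \A(X)$. Since $\s$ and $\s+a$ agree on $Z$, the same map $\Phi$ serves for both.

Each $\gamma_i$ is zero in $\A(Z)$, so $\Phi(z,\gamma_i m_i) = 0$. Applying $\Phi(z,\cdot)$ to (\ref{equ:rel}) gives
\[
0 \neq SW_{X,\s}(z) = \sum_{0 \le 2j \le r(a)} \pm c_j\, SW_{X,\s+a}( \theta^j U^{k-j} z ).
\]
So one of the terms on the right is non-zero.
\end{proof}

He, Li and Wang \cite[Corollary 1.3]{hlw} proved that on a closed, connected, oriented $4$-manifold with $b_+>1$, every spin$^c$-structure with $SW(X,\s) \neq 0$ has expected dimension zero. We need this in the following form.

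\begin{lemma}\label{lem:simple}
If $b_+(X)>1$, then $SW_{X,\s}(Uz) = 0$ for all $\s$ and all $z \in \A(X)$.
\end{lemma}
\begin{proof}
We may take $z = U^i \gamma_1 \cdots \gamma_p$, where the $\gamma$'s are disjoint circles that are independent in $H_1(X;\Q)$. Surgery on them gives a manifold $X'$ with $b_+(X') = b_+(X)$. By \cite[Proposition 2.2]{osh}, the induced spin$^c$-structure $\s'$ satisfies $SW_{X,\s}(Uz) = \pm SW_{X',\s'}(U^{i+1})$. If the expected dimension of $\s'$ is $2i+2$, this is zero by \cite{hlw}. Otherwise it is zero for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After conjugating $\s$ if necessary, we have $\langle a , c_1(\s) \rangle \ge 0$. Put $2k = a^2 + \langle a , c_1(\s) \rangle$ and suppose that the inequality fails. Then the hypotheses of Proposition \ref{prop:rel} hold.

Suppose first that $a^2 \ge 0$. Replacing $\s$ by $\s+a$ increases $k$ by $a^2$, so both numerical hypotheses of the proposition persist. By induction, the map $SW_{X,\s+ma}$ is non-zero for every $m \ge 0$. These spin$^c$-structures are distinct because $a$ is not torsion. This contradicts finiteness.

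Suppose now that $a^2<0$. Admissibility gives $2k > r(a)$, so the exponent $k-j$ in Proposition \ref{prop:rel} is positive. This contradicts Lemma \ref{lem:simple}.
\end{proof}

\begin{remark}
Two comments on the argument are in order.
\begin{itemize}
\item The simple type theorem cannot be avoided when $a^2<0$. If $SW(X,\s) \neq 0$ in positive expected dimension, then by \cite{fs} the blowup of $X$ has a basic class taking the value $3$ on $E$. The punctured exceptional sphere would then violate Theorem \ref{thm:main}.
\item The idea of applying knot Floer homology to a $2$-handle cobordism inside $X$ is taken from \cite{mmp}. Floer homology of manifolds like $Y$ was used in \cite{bhl,bcg,blz} to study plane curves. The additional point here is that the relation between $x$ and $x'$ is needed only modulo the action of loops that are rationally null-homologous in $X$, as in (\ref{equ:rel}). This is what lets the link contribute positively.
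\end{itemize}
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:qp}]
Let $\tau_{top}(L)$ be the Alexander filtration level at which the top-degree generator of $\widehat{HF}(\#^{\ell-1} S^1 \times S^2)$ first appears. That generator has degree $(\ell-1)/2$, so $\HFK_{(\ell-1)/2}(L,\tau_{top}(L)) \neq 0$. For quasipositive links, $2\tau_{top}(L) = \ell - \chi_4(L)$ by \cite[\S 5]{hr}. For knots this is the equality $\tau = g_4$, which follows from \cite{pla}. Hence $s-d$ takes the value $(1-\chi_4(L))/2$ on $\HFK(L)$, and
\[
2\delta(L) \ge 1 - \chi_4(L) - 2\thk(L).
\]
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
By Theorem \ref{thm:main}, a connected surface in the class $a$ bounding $K$ has genus at least $g(S) + \delta(K) = g(S) + g_4(K)$. The opposite inequality is (\ref{equ:upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sympl}]
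The upper bound is (\ref{equ:upper}). Let $\omega$ be the symplectic form and $K_X$ the canonical class. By Taubes \cite{tau1}, there is a spin$^c$-structure $\s$ with $c_1(\s) = K_X$ and $SW(X,\s) = \pm 1$. Moreover, if $c_1(\s') \cdot [\omega] > K_X \cdot [\omega]$, then the moduli space for $\s'$ is empty for a suitable perturbation, so the map $SW_{X,\s'}$ is zero. Put $a = [S]$. Since $\langle a , [\omega] \rangle > 0$, we have $SW_{X,\s+a} = 0$.

The adjunction formula gives $2k = a^2 + \langle a , K_X \rangle = 2g(S)-2$. The skew form defining $r(a)$ is pulled back from $H^1(S;\Q)$ by a map which is not surjective. Its rank is even and less than $2g(S)$, so $r(a) \le 2k$. If $\Sigma$ is a connected surface in the class $a$ bounding $K$, Proposition \ref{prop:rel} therefore forces
\[
2g(\Sigma) - 1 \ge 2k + 2\delta(K) + 1.
\]
That is, $g(\Sigma) \ge g(S) + \delta(K)$. Finally, a thin quasipositive knot has $\delta(K) = \tau(K) = g_4(K)$.
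\end{proof}

\begin{thebibliography}{99}

\bibitem{bar} D. Baraglia, {\em On the slice genus of quasipositive knots in indefinite 4-manifolds}, arXiv:2204.09886.

\bibitem{bcg} J. Bodn\'ar, D. Celoria, M. Golla, {\em Cuspidal curves and Heegaard Floer homology}, arXiv:1409.3282.

\bibitem{bhl} M. Borodzik, M. Hedden, C. Livingston, {\em Plane algebraic curves of arbitrary genus via Heegaard Floer homology}, arXiv:1409.2111.

\bibitem{blz} M. Borodzik, B. Liu, I. Zemke, {\em Heegaard Floer homology and plane curves with non-cuspidal singularities}, arXiv:2104.13709.

\bibitem{cgh} V. Colin, P. Ghiggini, K. Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology}, I--III, Publ. Math. IH\'ES {\bf 139} (2024).

\bibitem{cg} D. Cristofaro-Gardiner, {\em The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, arXiv:1208.3010.

\bibitem{fs} R. Fintushel, R. Stern, {\em Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. {\bf 19} (1995).

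\bibitem{ham} M. J. D. Hamilton, {\em The minimal genus problem for elliptic surfaces}, arXiv:1206.1260.

\bibitem{hlw} He, Li, Wang, {\em The Seiberg--Witten simple type conjecture}, arXiv:2612.19395.

\bibitem{hed} M. Hedden, {\em Knot Floer homology of Whitehead doubles}, Geom. Topol. {\bf 11} (2007).

\bibitem{hr} M. Hedden, K. Raoux, {\em Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem{hur} Y. Huang, V. G. B. Ramos, {\em An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. {\bf 15} (2017).

\bibitem{ikt} N. Iida, H. Konno, M. Taniguchi, {\em A note on generalized Thurston--Bennequin inequalities}, arXiv:2207.00229.

\bibitem{imt} N. Iida, A. Mukherjee, M. Taniguchi, {\em An adjunction inequality for the Bauer--Furuta type invariants, with applications to sliceness and 4-manifold topology}, arXiv:2102.02076.

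\bibitem{km} P. Kronheimer, T. Mrowka, {\em Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{klt} \c{C}. Kutluhan, Y.-J. Lee, C. H. Taubes, {\em HF = HM}, I--V, Geom. Topol. {\bf 24} (2020).

\bibitem{low} A. Lowrance, {\em On knot Floer width and Turaev genus}, Algebr. Geom. Topol. {\bf 8} (2008).

\bibitem{mmp} C. Manolescu, M. Marengon, L. Piccirillo, {\em Relative genus bounds in indefinite four-manifolds}, arXiv:2012.12270.

\bibitem{mo} C. Manolescu, P. Ozsv\'ath, {\em On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007.

\bibitem{nq} K. Nakamura, Q. Qin, {\em Slicing in symplectic 4-manifolds}, arXiv:2612.32643.

\bibitem{oss} P. Ozsv\'ath, Z. Szab\'o, {\em The symplectic Thom conjecture}, Ann. of Math. {\bf 151} (2000).

\bibitem{osh} P. Ozsv\'ath, Z. Szab\'o, {\em Higher type adjunction inequalities in Seiberg--Witten theory}, J. Differential Geom. {\bf 55} (2000).

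\bibitem{ost} P. Ozsv\'ath, Z. Szab\'o, {\em Knot Floer homology and the four-ball genus}, Geom. Topol. {\bf 7} (2003).

\bibitem{osk} P. Ozsv\'ath, Z. Szab\'o, {\em Holomorphic disks and knot invariants}, Adv. Math. {\bf 186} (2004).

\bibitem{pla} O. Plamenevskaya, {\em Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. {\bf 4} (2004).

\bibitem{ram} V. G. B. Ramos, {\em Absolute gradings on ECH and Heegaard Floer homology}, arXiv:1403.2875.

\bibitem{tau1} C. H. Taubes, {\em The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. {\bf 1} (1994); {\em More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. {\bf 2} (1995).

\bibitem{tau2} C. H. Taubes, {\em Embedded contact homology and Seiberg--Witten Floer cohomology}, I--V, Geom. Topol. {\bf 14} (2010).

\end{thebibliography}

\end{document}
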